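\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage,microtype}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathop\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\left\langle #1 , #2 \right\rangle}
\newcommand{\Ferm}{\mathrm{Ferm}}
\newcommand{\Imm}{\mathrm{Imm}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\title{Approximating the fermionant, and immanants of constant width,\\ for positive semidefinite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mertens and Moore showed that the fermionant $\Ferm_k$ and immanants of constant width are hard to compute, and that for $k>2$ the fermionant is hard to approximate. We show that on real positive semidefinite matrices, every immanant of constant width has a fully polynomial randomized approximation scheme (FPRAS). For width $w$ the dependence on the size of the matrix is $n^{O(w^2)}$. Conversely, approximation is NP-hard for Young diagrams of polynomial width whose Durfee square has side $n^{o(1)}$. We also classify the fermionant of such matrices for every rational $k$. It has an FPRAS if $k$ is a nonnegative integer, it is NP-hard to approximate if $-2k$ is a positive integer, and it is \#P-hard to approximate otherwise. Our algorithms are reductions to the mixed discriminant, for which Chen and Liu recently found an FPRAS.
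\end{abstract}

\section{Introduction}

For an $n \times n$ matrix $A$ and a number $k$, the \emph{fermionant} of Chandrasekharan and Wiese~\cite{cw} is
\[
\Ferm_k \,A = \sum_{\pi \in S_n} \sgn(\pi) \,k^{c(\pi)} \prod_{i=1}^n A_{i,\pi(i)} \, ,
\]
where $c(\pi)$ counts the cycles of $\pi$. It is the determinant at $k=1$ and, up to sign, the permanent at $k=-1$. Mertens and Moore~\cite{mm} proved that it is \#P-hard for $k>2$ and $\oplus$P-hard for $k=2$. They also observed that for $k>2$, unless $\mathrm{NP}=\mathrm{RP}$, it has no FPRAS: that is, no algorithm that achieves relative error $\eps$ with probability $3/4$ in time polynomial in $1/\eps$ and the length of the input. De Rugy-Altherre~\cite{rugy} extended the exact hardness to all rational $k \ne 0,1$.

These results leave room for approximation algorithms on natural classes of matrices. The classical domain for functions of this kind is the positive semidefinite cone, and we determine what happens there. Throughout, a \emph{PSD matrix} given as input is real, symmetric and positive semidefinite, with rational entries.

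\begin{theorem}
\label{thm:ferm}
Fix a rational number $k$, and consider $\Ferm_k \,A$ for PSD matrices $A$.
\begin{enumerate}
\item[(a)] If $k \in \{0,1,2,\ldots\}$, there is an FPRAS. Its running time is polynomial in $k$ as well.
\item[(b)] If $k \in \{-\frac12,-1,-\frac32,\ldots\}$, it is NP-hard to approximate $|\Ferm_k \,A|$ within a factor of $2^{n^{1/4}}$.
\item[(c)] For every other $k$, it is \#P-hard under Turing reductions to approximate $|\Ferm_k \,A|$ within a factor of $2$.
\end{enumerate}
\end{theorem}
\noindent
Part (a) follows quickly from a recent theorem of Chen and Liu~\cite{chen-liu} on mixed discriminants. Their work also gives an FPRAS for counting the common bases of two matroids, as does~\cite{openai}. We cannot hope for an exact algorithm in (a), since the fermionant of a PSD matrix remains \#P-hard for every rational $k \ne 0,1$, as we will see in Section~\ref{sec:sharp}.

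Our main results concern the \emph{immanant}. If $\lambda$ is a Young diagram with $n$ boxes and $\chi_\lambda$ is the corresponding character of $S_n$, then
\[
\Imm_\lambda \,A = \sum_{\pi \in S_n} \chi_\lambda(\pi) \prod_{i=1}^n A_{i,\pi(i)} \, .
\]
A single column gives the determinant and a single row gives the permanent, so one might expect narrow diagrams to be easy and wide ones to be hard. For exact computation this is false. Mertens and Moore showed that width $2$ is already hard, and conjectured \#P-hardness whenever polynomially many boxes lie outside the first column. Curticapean~\cite{curticapean} proved their conjecture for families of diagrams that are efficiently computable and not too sparse. He also showed, under a standard assumption of parameterized complexity, that such a family is tractable only if the number of these boxes is bounded.

On PSD matrices all immanants are nonnegative. Indeed, $\Imm_\lambda \,A/\chi_\lambda(1)$ is at least the determinant by a theorem of Schur, and a recent preprint of Sra~\cite{sra} proves Lieb's conjecture that it is at most the permanent. The permanent of a PSD matrix can be approximated within a simply exponential factor~\cite{agos}. Meiburg~\cite{meiburg} showed that it is NP-hard to approximate, and Ebrahimnejad, Nagda and Oveis Gharan~\cite{eno} strengthened this to an exponential factor. We show that narrow diagrams behave very differently.

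\begin{theorem}
\label{thm:width}
There is a randomized algorithm that, given a PSD matrix $A$, a Young diagram $\lambda$ of width $w$, and $\eps>0$, computes $\Imm_\lambda \,A$ to relative error $\eps$ with probability at least $3/4$. Its running time is polynomial in the length of the input, in $1/\eps$, and in $\binom{n+w^2}{w^2}$.
\end{theorem}
\noindent
Thus immanants of any constant width have an FPRAS, and the overhead is $2^{o(n)}$ whenever $w=o(\sqrt{n})$. This does not follow from Theorem~\ref{thm:ferm}(a) by the usual linear relations among class functions, since these involve cancellations and do not preserve relative error. Instead we write the immanant as a sum of nonnegative terms. We show that each term is within a factor $n^{O(w^2)}$ of a product of principal minors.

In the other direction, a long row makes approximation hard, provided that the diagram narrows soon below it.

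\begin{theorem}
\label{thm:wide}
Let $\lambda(n)$ be a family of Young diagrams with $n$ boxes, computable in time polynomial in $n$, and let $\delta>0$. Suppose that for each large $n$ there is a row $i$ whose length $L=\lambda_i$ is at least $n^\delta$, and such that $\lambda_{i+d} \le d$ for $d=\lfloor L^{1/40} \rfloor$. Then it is NP-hard to approximate $\Imm_{\lambda(n)} \,A$ for PSD matrices $A$ within a factor of $2^{n^{\delta/4}}$.
\end{theorem}
\noindent
This covers all hooks of polynomial width. It also covers all rectangles of polynomial width, by taking $i$ to be the last row. Recall that the \emph{Durfee square} of $\lambda$ is the largest square contained in it. When it is small, Theorems~\ref{thm:width} and~\ref{thm:wide} say that the width governs the complexity of approximation.

\begin{corollary}
Let $\lambda(n)$ be a polynomial-time computable family whose Durfee square has side $n^{o(1)}$. On PSD matrices, $\Imm_{\lambda(n)}$ has an FPRAS if the width is bounded, has an approximation scheme with overhead $2^{n^{o(1)}}$ if the width is $n^{o(1)}$, and is NP-hard to approximate if the width is at least $n^\delta$ for some $\delta>0$.
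\end{corollary}
\noindent
We do not obtain a classification of all diagrams. Wide diagrams that narrow gradually, such as the ziggurat $(w,w-1,\ldots,1)$, remain open.

\section{Sampling colorings with mixed discriminants}

The \emph{mixed discriminant} of $N \times N$ matrices $P_1,\ldots,P_N$ is the coefficient of $x_1 \cdots x_N$ in $\det \sum_i x_i P_i$. If the list contains $\alpha_u$ copies of $P_u$ for each $u$, this equals $\alpha!$ times the coefficient of $x^\alpha$ in $\det \sum_u x_u P_u$, where $\alpha! = \prod_u \alpha_u!$. We use the following result as a black box.

\begin{theorem}[Chen and Liu {\cite[Corollary C.13]{chen-liu}}]
\label{thm:cl}
There is an FPRAS for the mixed discriminant of rational positive semidefinite matrices.
\end{theorem}

Write $A[I]$ for the principal submatrix of $A$ on $I$. A \emph{coloring} is a map $\sigma : [n] \to [w]$. Its \emph{type} is the list of sizes $|\sigma^{-1}(a)|$, and its \emph{weight} is
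\[
\wt(\sigma) = \prod_{a=1}^w \det A[\sigma^{-1}(a)] \ge 0 \, .
\]
Sums of such weights are known as mixed determinants; see Borcea and Br\"and\'en~\cite{bb}.

\begin{lemma}
\label{lem:sample}
For PSD matrices $A$, there is an FPRAS for the total weight of all colorings, and for the total weight of those of a given type $h$. If the latter is positive, we can sample a coloring of type $h$ in proportion to its weight, up to total variation distance $\eta$. The running times are polynomial in $w$, the length of the input, and $1/\eps$ or $1/\eta$.
\end{lemma}

\begin{proof}
We solve a more general problem, in which each $i$ has a list $\mathcal{L}_i \subseteq [w]$ of allowed colors. By Gaussian elimination, write $A_{ij} = v_i^T D v_j$, where $r$ is the rank of $A$, the $v_i$ lie in $\mathbb{Q}^r$, and $D$ is a positive rational diagonal matrix. Then
\[
\det\Bigl( y D^{-1} + \sum_i x_i v_i v_i^T \Bigr) = \frac{1}{\det D} \sum_{|I| \le r} y^{r-|I|} \det A[I] \prod_{i \in I} x_i \, .
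\]
Let $E_a$ be the projection onto the $a$th coordinate of $\R^w$, and define PSD matrices of size $wr$ by
\[
P_i = \sum_{a \in \mathcal{L}_i} E_a \otimes v_i v_i^T \, , \qquad Q_a = E_a \otimes D^{-1} \, .
\]
The matrix $\sum_i x_i P_i + \sum_a y_a Q_a$ has one diagonal block for each color. Hence the coefficient of $x_1 \cdots x_n \prod_a y_a^{r-h_a}$ in its determinant is $(\det D)^{-w}$ times the total weight of the allowed colorings of type $h$. Up to a known factor, this is the mixed discriminant of $P_1,\ldots,P_n$ together with $r-h_a$ copies of each $Q_a$. To sum over all types, use $wr-n$ copies of $\sum_a Q_a$ instead. If one of these multiplicities is negative the total weight is zero, and otherwise Theorem~\ref{thm:cl} applies.

To sample, we use self-reducibility~\cite{jvv}. Having fixed $\sigma(1),\ldots,\sigma(i-1)$, estimate the total weight with $\mathcal{L}_i=\{a\}$ for each color $a$, and choose $\sigma(i)$ in proportion to these estimates. It suffices that the relative error and the failure probability of each estimate be at most $\eta/(10nw)$.
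\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ferm}(a)]
The case $k=0$ is trivial. For $k \ge 1$, there are $k^{c(\pi)}$ colorings $\sigma:[n] \to [k]$ that are constant on the cycles of $\pi$. Exchanging the sums over $\pi$ and $\sigma$ gives $\Ferm_k \,A = \sum_\sigma \wt(\sigma)$, and we apply Lemma~\ref{lem:sample}.
\end{proof}

\section{Constant width from Bombieri's inequality}

Let $h_1 \ge \cdots \ge h_w$ be the lengths of the columns of $\lambda$, and set $h_{w+1}=0$. Let $g$ be a $w \times w$ matrix of variables, with leading principal minors $\Delta_1,\ldots,\Delta_w$. For each coloring $\sigma$ we consider two polynomials of degree $n$,
\[
\Delta(g) = \prod_{a=1}^w \Delta_a^{h_a-h_{a+1}} \, , \qquad
\Phi_\sigma(g) = \det \bigl( g_{\sigma(i),\sigma(j)} \,A_{ij} \bigr)_{i,j=1}^n \, .
\]
We give polynomials the \emph{Fischer inner product}, in which distinct monomials are orthogonal and $\|x^\alpha\|^2=\alpha!$. It is invariant under unitary changes of variables. In this normalization, Bombieri's inequality~\cite{bombieri} says that $\|PQ\| \ge \|P\| \,\|Q\|$ for all homogeneous $P$ and $Q$. Define
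\[
\wt_\lambda(\sigma) = \frac{\inner{\Delta}{\Phi_\sigma}}{\inner{\Delta}{\Delta}} \, , \qquad
q_\lambda = \frac{\chi_\lambda(1)}{n!} \prod_{a=1}^w h_a! \, .
\]

\begin{lemma}
\label{lem:compare}
We have
\begin{equation}
\label{eq:sum}
\Imm_\lambda \,A = \sum_{\sigma \text{ of type } h} \wt_\lambda(\sigma) \, .
\end{equation}
If $A$ is positive semidefinite, every coloring of type $h$ satisfies
\begin{equation}
\label{eq:sandwich}
q_\lambda \wt(\sigma) \le \wt_\lambda(\sigma) \le \wt(\sigma) \, .
\end{equation}
\end{lemma}
\noindent
This is a quantitative form of Gamas's theorem~\cite{gamas}, which says that $\Imm_\lambda \,A>0$ exactly when some coloring of type $h$ has positive weight. The product of determinants used below is in the spirit of Berget's proof of that theorem~\cite{berget}. Inequalities between immanants obtained by joining diagrams have a long history, notably in the work of Pate~\cite{pate}. What the algorithm needs is that the comparison holds term by term, and that the terms can be computed.

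\begin{proof}
For a diagram $\mu$ of width at most $w$, let $W_{\mu^T}$ be the irreducible representation of $GL_w$ whose highest weight is the transpose $\mu^T$. Its character is the Schur function $s_{\mu^T}$. Matrix coefficients of inequivalent representations are orthogonal as polynomials in $g$, since the inner product is invariant under $g \mapsto Ug$ for unitary $U$. The highest weight of $W_{\lambda^T}$ is $h$, and a unit highest weight vector $\omega$ satisfies $\inner{\omega}{g\omega}=\Delta(g)$.

Summing over all colorings and using Frobenius' formula gives
\[
\sum_\sigma \Phi_\sigma(g)
= \sum_\pi \sgn(\pi) \prod_{\text{cycles } \gamma \text{ of } \pi} \tr g^{|\gamma|} \;\prod_i A_{i,\pi(i)}
= \sum_\mu s_{\mu^T}(g) \,\Imm_\mu \,A \, .
\]
Take the inner product with $\Delta$, which is homogeneous of degree $h_a$ in the $a$th row of $g$. On the left only colorings of type $h$ survive, and on the right only $\mu=\lambda$. If we write $s_{\lambda^T}$ as a trace in a basis of weight vectors, the only term with the right row degrees is $\Delta$ itself. This proves~\eqref{eq:sum}.

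Now write $A_{ij}=\inner{u_i}{u_j}$ with $u_i \in V=\C^n$, and let
\[
\psi_\sigma = \bigwedge_{i=1}^n \bigl(u_i \otimes e_{\sigma(i)}\bigr) \;\in\; \Lambda^n(V \otimes \C^w) = \bigoplus_\mu V_\mu \otimes W_{\mu^T} \, .
\]
Here $V_\mu$ is the irreducible representation of $GL(V)$ with highest weight $\mu$, and the orthogonal decomposition is skew Howe duality~\cite{howe}. Letting $g$ act on $\C^w$, we have $\Phi_\sigma(g)=\inner{\psi_\sigma}{g\psi_\sigma}$. In particular $\|\psi_\sigma\|^2=\wt(\sigma)$. Let $\Pi$ be the projection onto the summand $\mu=\lambda$. If $\sigma$ has type $h$ then $\psi_\sigma$ has weight $h$, so $\Pi\psi_\sigma \in V_\lambda \otimes \omega$. Thus $\Phi_\sigma$ is $\|\Pi\psi_\sigma\|^2 \Delta$ plus matrix coefficients of other representations, and
\[
\wt_\lambda(\sigma) = \|\Pi\psi_\sigma\|^2 \le \wt(\sigma) \, .
\]

For the lower bound, identify the subspace of weight $h$ with $\bigotimes_a \Lambda^{h_a} V$. By the decomposition above it contains $V_\lambda$ exactly once. Regard $\mathrm{Sym}(\C^n \otimes V)$ as a ring of polynomials in $n^2$ variables, and define a $GL(V)$-equivariant map into it by
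\[
F\Bigl( \bigotimes_a x_{a,1} \wedge \cdots \wedge x_{a,h_a} \Bigr) = \prod_a \det \bigl( e_i \otimes x_{a,j} \bigr)_{i,j=1}^{h_a} \, .
\]
For the action of $GL_n$ on the factor $\C^n$, the $a$th determinant is a highest weight vector of weight $(1^{h_a})$. The product is therefore a highest weight vector of weight $\lambda$. By the Cauchy decomposition~\cite{howe}, such vectors form a single copy of $V_\lambda$. Schur's lemma now gives
\[
\|F(\psi)\|^2 = \kappa \,\|\Pi\psi\|^2
\]
for a constant $\kappa$ that does not depend on $\psi$.

To find $\kappa$, let the $u_i$ be the standard basis. The factors of $F(\psi_\sigma)$ are then determinants in disjoint sets of variables, so $\|F(\psi_\sigma)\|^2=\prod_a h_a!$. Summing over the $n!/\prod_a h_a!$ colorings of type $h$, and applying~\eqref{eq:sum} to the identity matrix, gives $n!=\kappa \,\chi_\lambda(1)$.

For general $u_i$, the Cauchy--Binet formula shows that the $a$th factor of $F(\psi_\sigma)$ has squared norm $h_a! \det A[\sigma^{-1}(a)]$. Bombieri's inequality gives $\kappa \wt_\lambda(\sigma) \ge \wt(\sigma) \prod_a h_a!$, which completes the proof of~\eqref{eq:sandwich}.
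\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Let $B=\binom{n+w^2}{w^2}$. The $j$th box from the bottom of column $a$ has hook length at most $j+w-a$. By the hook length formula,
\[
\frac{1}{q_\lambda} \le \prod_{a=1}^w \binom{h_a+w-a}{h_a} \le \binom{n+\binom{w}{2}}{n} \le B \, .
\]
A polynomial of degree at most $n$ in the entries of $g$ has at most $B$ coefficients. We can expand $\Delta$ and $\Phi_\sigma$ with a division-free determinant algorithm~\cite{berkowitz}, which performs polynomially many operations on such polynomials, with coefficients of polynomial length. So we can compute $\wt_\lambda(\sigma)$ exactly, in time polynomial in $B$ and the length of the input.

Let $Z$ be the total weight of the colorings of type $h$. Estimate $Z$ to relative error $\eps/3$ using Lemma~\ref{lem:sample}. If $Z=0$ then $\Imm_\lambda \,A=0$ by Lemma~\ref{lem:compare}. Otherwise
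\[
\Imm_\lambda \,A = Z \cdot \Exp \left[ \frac{\wt_\lambda(\sigma)}{\wt(\sigma)} \right] ,
\]
where $\sigma$ is chosen with probability $\wt(\sigma)/Z$. The random variable lies in $[1/B,1]$, so its variance is at most $B$ times the square of its mean. By Chebyshev's inequality, the average of $O(B/\eps^2)$ samples has relative error at most $\eps/3$ with probability $9/10$. We draw the samples using Lemma~\ref{lem:sample}, with $\eta$ so small that they can all be coupled to exact samples with probability $99/100$. We also amplify the success probability of the estimate of $Z$ to $99/100$. For $\eps \le 1$, the product of the two estimates has relative error at most $\eps$.
\end{proof}

\section{NP-hardness from hypergraph 2-coloring}

Let $H$ be a 3-uniform hypergraph with $r$ vertices and $s$ edges. It is NP-complete to decide whether $H$ is 2-colorable~\cite{lovasz}, that is, whether some $z \in \{\pm1\}^r$ has $(z_a+z_b+z_c)^2=1$ for every edge $\{a,b,c\}$. As in Meiburg's reduction for the permanent~\cite{meiburg}, we take the Gram matrix of a list in which a few vectors are repeated many times. Its immanant is then governed by an optimization problem over matrices. The new difficulty is that these matrices need not have rank one. We add extra coordinates to absorb all but one of their eigenvalues.

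Fix $p \ge 0$, let $R=r+p$, and let $T \ge s+R^2$. Divide the standard basis of $\R^R$ into \emph{blocks}. Block $0$ consists of $e_1,\ldots,e_r$, and for $1 \le j \le p$ block $j$ consists of a single vector $f_j$. We define a list of at most $T$ vectors $u$, called \emph{tests}, each with a target $b_u$.
\begin{itemize}
\item The \emph{pure} tests are the basis vectors, and the vector $e_a+e_b+e_c$ for each edge. They have $b_u=1$.
\item The \emph{mixed} tests are $x+y$ and $x-y$, for each unordered pair of basis vectors $x,y$ in different blocks. They have $b_u=2$.
\end{itemize}
If $z$ is a 2-coloring, viewed as a vector in block $0$, then every test satisfies
\begin{equation}
\label{eq:target}
(u \cdot z)^2 + \sum_{j=1}^p (u \cdot f_j)^2 = b_u \, .
\end{equation}

Given integer \emph{masses} $m_0,\ldots,m_p \ge T$ with sum $N$, we assign a multiplicity $\alpha_u$ to each test. A mixed test joining blocks $j$ and $l$ has $\alpha_u=\lfloor \min(m_j,m_l)/T \rfloor$, and we charge half of this to each of the two blocks. These charges add up to integers, since mixed tests come in pairs. Pure tests in block $j$ get integer multiplicities $\alpha_u \ge \lfloor m_j/T \rfloor$, charged to block $j$ and chosen so that its total charge is exactly $m_j$. Thus $\sum_u \alpha_u=N$. The cross terms from $x+y$ and $x-y$ cancel, so
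\begin{equation}
\label{eq:S}
S := \sum_u \frac{\alpha_u}{b_u} \,uu^T = \sum_{u \text{ pure}} c_u \,uu^T \, ,
\end{equation}
where $c_u \ge \alpha_u$, and the $c_u$ in block $j$ sum to $m_j$. In particular $S$ is block diagonal and positive definite. Set
\[
v_u = \sqrt{\alpha_u/b_u} \;S^{-1/2} u \, , \qquad \text{so that} \qquad \sum_u v_u v_u^T = I \, .
\]
Let $A_H$ be the $N \times N$ Gram matrix of the list containing $\alpha_u$ copies of each $v_u$. Dropping the factors $\sqrt{\alpha_u/b_u}$ makes its entries rational, and changes every immanant and fermionant by the same known rational factor. We may therefore treat $A_H$ as a legal input.

Below, $\|Y\|$ is the Frobenius norm, and the constants in $O(\cdot)$ are absolute.

\begin{lemma}
\label{lem:sound}
Let $L$ be sufficiently large. Suppose that $T \le L^{1/16}$, that $L^{2/3}/3 \le m_j \le L$ for all $j$, and that $m_0 \ge L/3$. If some real positive semidefinite matrix $Y$ satisfies
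\[
\|Y\|^2 \ge \sum_j m_j^2 - TL^{5/3}
\qquad \text{and} \qquad
| v_u^T Y v_u - \alpha_u | \le L^{2/3} \;\text{ for every test } u \, ,
\]
then $H$ is 2-colorable.
\end{lemma}

\begin{proof}
Let $X=S^{-1/2}YS^{-1/2}$, so that $|u^TXu-b_u| \le b_u L^{2/3}/\alpha_u$. Write $Y_{jl}$ for the blocks of $Y$. A pure test in block $j$ has $\alpha_u \ge m_j/(2T)$, so
\begin{equation}
\label{eq:pure}
|u^TXu-1| \le 2TL^{2/3}/m_j \, .
\end{equation}
By~\eqref{eq:S}, $\tr Y_{jj}$ is the sum of $c_u \,u^TXu$ over the pure tests in block $j$. Hence $|\tr Y_{jj}-m_j| \le 2TL^{2/3}$.

If $x$ and $y$ are basis vectors in blocks $j \ne l$, comparing the tests $x+y$ and $x-y$ gives $|x^TXy| \le 2TL^{2/3}/\min(m_j,m_l)$. Each pure test is a sum of at most three basis vectors. Summing over pure tests $u$ in block $j$ and $u'$ in block $l$,
\[
\|Y_{jl}\|^2 = \sum_{u,u'} c_u c_{u'} \,(u^TXu')^2
\le \frac{36 \,T^2 L^{4/3} \,m_j m_l}{\min(m_j,m_l)^2} = O(T^2L^{5/3}) \, .
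\]
There are at most $T$ blocks, and for $j \ge 1$ the block $Y_{jj}$ is a single number. The assumption on $\|Y\|$ therefore gives
\[
\|Y_{00}\|^2 \ge m_0^2 - O(T^4L^{5/3}) = (\tr Y_{00})^2 - O(T^4L^{5/3}) \, .
\]
The largest eigenvalue of $Y_{00}$ is at least $\|Y_{00}\|^2/\tr Y_{00}$, and $\tr Y_{00} \ge L/4$. So its other eigenvalues sum to $O(T^4L^{2/3})$. Equivalently, $X_{00}=zz^T+X'$ for a real vector $z$ and a positive semidefinite $X'$ with $\sum_u c_u \,u^TX'u=O(T^4L^{2/3})$. Here $u$ ranges over the pure tests in block $0$, and each has $c_u \ge L/(6T)$. Together with~\eqref{eq:pure}, this shows that each of them satisfies
\[
|(u \cdot z)^2-1| = O(T^5L^{-1/3}) < \tfrac{1}{10} \, .
\]
In particular $|z_a|>0.9$ for all $a$, while $|z_a+z_b+z_c|<1.1$ for each edge. The signs of the $z_a$ thus form a 2-coloring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ferm}(b)]
Let $k=-m/2$. Take $p=m-1$ and $T=s+R^2$, and let every mass equal a sufficiently large $L \ge T^{16}$, so that $N=mL$. Let $Z$ be an $m \times R$ matrix of independent standard real Gaussians. By Wick's formula,
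\[
|\Ferm_k \,A_H| = 2^{-N} \Exp \prod_u \|Zv_u\|^{2\alpha_u} \, .
\]
Put $Y=N Z^TZ/\|Z\|^2$ and $\xi_u=v_u^TYv_u$, so that $\sum_u \xi_u=N$. Since $\|Z\|$ is independent of $Y$, we see that $|\Ferm_k \,A_H|$ is an explicit positive rational multiple of $\Exp P$, where
\[
P = \prod_u (\xi_u/\alpha_u)^{\alpha_u} \, .
\]

Suppose $H$ has a 2-coloring $z$. By~\eqref{eq:target}, the matrix $Y=S^{1/2}(zz^T+\sum_j f_jf_j^T)S^{1/2}$ has $\xi=\alpha$. It has rank $m$ and trace $N$, so it arises from some $Z$, and $P=1$ there. On the unit sphere of matrices $Z$, the function $P$ is a sum of squares of homogeneous polynomials of degree $N$. In a rotation-invariant space of functions on a sphere, the maximum of a square is at most the dimension of the space times its mean. Hence $\Exp P \ge (N+1)^{-mR}$.

Suppose $H$ is not 2-colorable. Every $Y$ that arises has rank at most $m$ and trace $mL$, so $\|Y\|^2 \ge mL^2$. By Lemma~\ref{lem:sound}, some test has $|\xi_u-\alpha_u|>L^{2/3}$. Now $-\ln P$ is $N$ times the relative entropy of $\alpha/N$ with respect to $\xi/N$. Pinsker's inequality gives $P \le \e^{-2L^{4/3}/N}=\e^{-2L^{1/3}/m}$. For large $L$ the ratio between the two cases exceeds $4^{N^{1/4}}$, so an approximation within $2^{N^{1/4}}$ distinguishes them.
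\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
Let $J_m$ be the $m \times m$ all-ones matrix. By Young's rule, for any matrix $A$ and any list $\beta$ of positive integers of the right total size,
\begin{equation}
\label{eq:young}
\Imm_\lambda \,(A \oplus J_{\beta_1} \oplus J_{\beta_2} \oplus \cdots) = \beta! \sum_\nu K_{\lambda/\nu,\beta} \,\Imm_\nu \,A \, ,
\end{equation}
where $K_{\lambda/\nu,\beta}$ counts semistandard tableaux of skew shape $\lambda/\nu$ and content $\beta$. In particular, adjoining $J_{\lambda_1}$ deletes the first row of $\lambda$, up to the factor $\lambda_1!$. So we may assume that $i=1$, that $\lambda_1=L$, and that $\lambda$ has at most $n$ boxes. Given $H$, choose $n$ polynomially large, so that $L$ is large and $r,s \le L^{1/40}$. Note that $\log n=O(\delta^{-1} \log L)$.

Let $t$ be the number of rows of length at least $L^{2/3}$. Since $\lambda_{d+1} \le d$, we have $t \le d$. Take $p=2t-1$, and split each of these rows into two masses,
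\[
m_{2j-2}=\lceil \lambda_j/2 \rceil \, , \qquad m_{2j-1}=\lfloor \lambda_j/2 \rfloor \qquad (1 \le j \le t) \, .
\]
With $T=s+(r+2d)^2$, the conditions on $T$ and the masses in Lemma~\ref{lem:sound} hold. Our instance is the matrix in~\eqref{eq:young} with $A=A_H$ and $\beta=(\lambda_{t+1},\lambda_{t+2},\ldots)$. Since $A_H$ has rank $R$, only diagrams $\nu \subseteq \lambda$ with $N$ boxes and at most $R$ rows contribute. There are at most $(n+1)^R$ of them. The diagram $\nu=(\lambda_1,\ldots,\lambda_t)$ has $K_{\lambda/\nu,\beta} \ge 1$.

\emph{The coefficients are small.} We claim that $K_{\lambda/\nu,\beta} \le (n+1)^{O(T^2)}$. Number the labels so that label $j>t$ occurs $\lambda_j$ times. A tableau is determined by the set of columns in which each label occurs. For $j \le d$, the boxes of $\nu$ together with those labeled at most $j$ form a diagram with at most $R+d$ rows. So the labels up to $d$ can be placed in at most $(n+1)^{d(R+d)}$ ways.

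For the other labels, give a box in column $a$ the score $\max(d+1-a,0)$. The boxes labeled $j$ lie in distinct columns, so their total score is at most that of row $j$ of $\lambda$. If $j>d$ then $\lambda_j \le d$, and there is a deficit of at least $1$ unless these boxes occupy exactly the first $\lambda_j$ columns. The sum of all the deficits is at most the score of $\nu$, which is at most $Rd^2$. Hence at most $Rd^2$ labels $j>d$ are exceptional. Each of them, with its set of columns, can be chosen in at most $(n+1)^{d+1}$ ways. This proves the claim.

\emph{Each immanant is close to a probability.} Let $\rho$ be the irreducible representation of $GL_R$ with highest weight $\nu$, and let $M(y)=\sum_u y_u v_uv_u^T$. Frobenius' formula gives
\[
\Imm_\nu \,A_H = \alpha! \,\tr Q \, ,
\]
where $Q$ is the coefficient of $y^\alpha$ in $\rho(M(y))$. The operator $Q$ is positive semidefinite, since $\rho(M)$ is a compression of $M^{\otimes N}$. Let $\omega$ be a unit highest weight vector. For a unitary matrix $U$, let $U_a$ consist of its first $\nu^T_a$ columns, and define
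\[
G_U(y) = \inner{\rho(U)\omega}{\rho(M(y))\rho(U)\omega} = \prod_{a=1}^{\nu_1} \det \bigl( U_a^* M(y) U_a \bigr) \, .
\]
Write $[y^\alpha]G_U$ for its coefficient of $y^\alpha$. By Schur's lemma, the average of this coefficient over $U$ is $\tr Q/\dim \rho$. Since $\dim \rho \le (n+1)^{R^2}$,
\begin{equation}
\label{eq:coherent}
\max_U \,[y^\alpha]G_U \;\le\; \frac{\Imm_\nu \,A_H}{\alpha!} \;\le\; (n+1)^{R^2} \max_U \,[y^\alpha]G_U \, .
\end{equation}
Each factor of $G_U$ has nonnegative coefficients, has degree at most one in each $y_u$, and equals $1$ when all $y_u=1$. Thus $G_U$ is the generating function of a random vector $\xi$, and $[y^\alpha]G_U=\Pr[\xi=\alpha]$. Each $\xi_u$ is a sum of $\nu_1 \le L$ independent Bernoulli variables, and
\[
\Exp \xi_u = \sum_a \|U_a^* v_u\|^2 = v_u^T Y v_u \, , \qquad \text{where } Y = \mathrm{Re} \bigl( U \diag(\nu) \,U^* \bigr) \, .
\]

\emph{Suppose $H$ is not 2-colorable.} A positive semidefinite Hermitian matrix $B$ has $\tr B\overline{B} \ge 0$, and so $\|\mathrm{Re} \,B\|^2 \ge \|B\|^2/2$. Also $\sum_{j \le t} (\lambda_j-\nu_j)=\sum_{j>t} \nu_j \le RL^{2/3}$. Therefore, for every $U$ and every contributing $\nu$,
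\[
\|Y\|^2 \ge \frac12 \sum_j \nu_j^2 \ge \frac12 \sum_{j \le t} \lambda_j^2 - RL^{5/3} \ge \sum_j m_j^2 - TL^{5/3} \, .
\]
By Lemma~\ref{lem:sound}, some test has $|\Exp \xi_u-\alpha_u|>L^{2/3}$. Hoeffding's inequality gives $\Pr[\xi=\alpha] \le \e^{-2L^{1/3}}$. By~\eqref{eq:young} and~\eqref{eq:coherent}, the immanant of our instance is at most
\[
\alpha! \,\beta! \,(n+1)^{O(T^2)} \,\e^{-2L^{1/3}} \, .
\]

\emph{Suppose $H$ has a 2-coloring $z$.} Take $\nu=(\lambda_1,\ldots,\lambda_t)$ and write $f_0=z$. By~\eqref{eq:S}, the vectors
\[
S^{1/2}(f_{2j-2}+\ii f_{2j-1})/\sqrt{\lambda_j} \qquad (1 \le j \le t)
\]
are orthonormal. Let them be the first $t$ columns of $U$. Then~\eqref{eq:target} gives $\Exp \xi=\alpha$. Now $G_U(y)=\det \sum_u y_uP_u$ for the $N \times N$ matrices $P_u=\bigoplus_a U_a^*v_uv_u^TU_a$. These sum to the identity, and $\tr P_u=\alpha_u$.

Gurvits~\cite{gurvits} proved that if $N$ positive semidefinite Hermitian matrices of size $N$ each have trace $1$ and sum to the identity, then their mixed discriminant is at least $N!/N^N \ge \e^{-N}$. Applying this to $\alpha_u$ copies of each $P_u/\alpha_u$ gives
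\[
[y^\alpha]G_U \ge \prod_u \frac{\alpha_u^{\alpha_u} \e^{-\alpha_u}}{\alpha_u!} \ge (\e\sqrt{n})^{-T} \, .
\]
All terms of~\eqref{eq:young} are nonnegative, so the immanant of our instance is at least $\alpha! \,\beta! \,(\e\sqrt{n})^{-T}$.

Since $T^2 \le L^{1/8}$, the ratio between the two cases exceeds $4^{L^{1/4}} \ge 4^{n^{\delta/4}}$ for large $n$.
\end{proof}

\section{\#P-hardness from perfect matchings}
\label{sec:sharp}

Let $k \ne 0,1$ be rational, and put $\theta=-1/k$. For an $n \times n$ matrix $M$ we work with $D(M)=k^{-n} \,\Ferm_k \,M$, in which each cycle of length $\ell$ carries the weight $\theta^{\ell-1}$. This function is multiplicative on direct sums. It is affine in $M_{ii}$ with slope $D(M \setminus i)$, where $M \setminus i$ is $M$ with row and column $i$ deleted.

We first simulate matchings with a symmetric matrix, using an edge gadget similar to Curticapean's~\cite{curticapean}. Given a graph $G=(V,E)$, replace each edge $uv$ by two new vertices $a,b$, with symmetric entries
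\[
M_{aa}=M_{bb}=M_{ua}=M_{va}=M_{ub}=1 \, , \qquad M_{vb}=-1 \, .
\]
Permutations that pass between $u$ and $v$ through one of $a,b$ while fixing the other cancel in pairs, under the exchange of $a$ and $b$. The remaining possibilities are these.
\begin{itemize}
\item Both $a$ and $b$ are fixed. This has weight $1$.
\item One of them is fixed and the other forms a 2-cycle with $u$. This has total weight $2\theta$, and similarly for $v$.
\item The four vertices form two 2-cycles or one 4-cycle. This has total weight $2\theta^2-2\theta^3=(2\theta)^2+\tau$, where $\tau=-2\theta^2(1+\theta) \ne 0$.
\end{itemize}
So the gadget adds $2\theta$ to the diagonal entries of $u$ and $v$, and lets them be matched to each other with weight $\tau$. Setting $M_{uu}=x_u-2\theta \deg u$, we obtain
\begin{equation}
\label{eq:match}
D(M) = \mu_G(x) := \sum_{\text{matchings } F \subseteq E} \tau^{|F|} \prod_{u \text{ unmatched}} x_u \, .
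\end{equation}
When all $x_u$ equal $X$, this is a polynomial $\mu_G(X)$ whose constant term reveals the number of perfect matchings of $G$. Counting these is \#P-hard~\cite{valiant}. Since $M$ is positive definite for large $X$, interpolation shows that computing $\Ferm_k$ exactly is \#P-hard on PSD matrices. By the expansion of $\Ferm_2$ in~\cite{mm}, so is computing immanants of width at most $2$, with the diagram as part of the input.

\begin{proof}[Proof of Theorem~\ref{thm:ferm}(c)]
Br\"and\'en~\cite{branden} proved that $D$ is nonnegative on all real positive semidefinite matrices if and only if $\theta$ is $0$, $-1/m$ or $2/m$ for a positive integer $m$. For the values of $k$ in (c), there is therefore a positive semidefinite $C$ with $D(C)<0$. Choose one of the smallest size, and perturb it so that it is rational and positive definite. Then $D(C \setminus 1)>0$. Indeed, $C \setminus 1=C'+\eta I$ for some positive semidefinite $C'$ and some $\eta>0$, and by minimality $D(C'+\eta I)$ is a monic polynomial in $\eta$ with nonnegative coefficients. Let $\gamma=-D(C)/D(C \setminus 1)>0$.

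Let $M$ be any rational symmetric matrix, and let $s>0$. Glue $sC$ to $M$ by identifying index $1$ of $C$ with index $i$ of $M$, and adding the two diagonal entries. The cycle through $i$ lies on one side or the other, so the value of $D$ on the glued matrix is
\[
D(M) \,D(sC \setminus 1) + D(M \setminus i) \,D(sC) = D(sC \setminus 1) \,\bigl( D(M) - s\gamma \,D(M \setminus i) \bigr) \, .
\]
Up to a known positive factor, gluing thus has the effect of subtracting $s\gamma$ from $M_{ii}$. Take $s$ so large that $M+s\gamma I$ is positive definite, and glue a copy of $sC$ to each index of $M+s\gamma I$. The result is a PSD matrix on which $D$ is a known positive multiple of $D(M)$. Hence an oracle as in (c) approximates $|D(M)|$ within a factor of $2$ for every symmetric $M$. Applying it to a direct sum of eight copies improves the factor to $1.1$.

We now recover exact values by searching for a zero, as in~\cite{aa,gj}. Let $X$ be a positive integer with $X^2 \ge 2|\tau||E|$. For every induced subgraph $G'$, the nonempty matchings contribute at most $\e^{1/2}-1<1$ times as much to $\mu_{G'}(X)$ as the empty one, so $\mu_{G'}(X) \ne 0$. Pick a vertex $u$, let $x_u=y$, and set all other variables to $X$. Then~\eqref{eq:match} equals $\mu_{G-u}(X) \,(y-y_0)$, where
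\[
y_0 = X - \mu_G(X)/\mu_{G-u}(X)
\]
is a rational number of polynomial length. Given an interval containing $y_0$, estimate the absolute value of~\eqref{eq:match} at its two ends. The distance from $y_0$ to the end with the smaller estimate is at most $1.21$ times its distance to the other end, so we can discard a quarter of the interval. After polynomially many steps we recover $y_0$ exactly by continued fractions.

Deleting one vertex at a time and multiplying the resulting ratios gives $\mu_G(X)$. Interpolating in $X$ then gives the number of perfect matchings of $G$.
\end{proof}

\section{Conclusion}

Is the ziggurat $\lambda=(w,w-1,\ldots,1)$ hard to approximate on PSD matrices? Theorem~\ref{thm:width} gives only exponential time for it, and Theorem~\ref{thm:wide} does not apply. There is some reason to suspect that it is easy. In $w+1$ variables its Schur function is $\prod_{i<j}(x_i+x_j)$, so $s_\lambda(M)$ is the determinant of $M \otimes I+I \otimes M$ acting on antisymmetric tensors. For matrices of rank at most $w+1$, the ziggurat immanant is therefore itself a mixed discriminant. We do not know how to treat higher rank.

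It would also be interesting to replace the factor $n^{O(w^2)}$ in Theorem~\ref{thm:width} by a function of $w$ times a fixed polynomial. The lower bound in~\eqref{eq:sandwich} is attained by the identity matrix, so this would require more than a sharper form of that inequality.

Finally, when $A$ is a projection of rank $n/k$, the fermionant $\Ferm_k \,A$ is the squared norm of a Gutzwiller-projected Fermi sea with $k$ flavors and one particle per site. Lemma~\ref{lem:sample} samples configurations of this state in polynomial time. The matrices that arise in the partition functions of Chandrasekharan and Wiese are in general not positive semidefinite, however, so our algorithms do not resolve their sign problem.

\end{document}
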